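# Dual bounded sequences in convex domains. The critical exponent and the role of finite type.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sequence in a smoothly bounded convex domain $\Omega\subset\mathbb C^n$. For $\Omega$ of finite type, Amar proved that dual boundedness of $S$ in $H^p(\Omega)$ implies $H^q(\Omega)$ interpolation for $q<\min(p,2)$, and for all $q<\infty$ if $p=\infty$. We show that, for every $0<p<\infty$, it implies interpolation with a linear extension operator for all $q\le p$, and even for some $q>p$.

We then drop the finite type hypothesis. Dual boundedness in $H^\infty(\Omega)$ still implies $H^q(\Omega)$ interpolation for $q\le2$ in every dimension, and for all $q<\infty$ in $\mathbb C^2$. An example shows that neither the exponent $2$ nor the dimension $2$ can be increased.

## 1. Introduction.

We compare two properties of a sequence of points: that all admissible data can be interpolated on it in a Hardy space, and that this can be done one point at a time.

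In what follows $\Omega\subset\mathbb C^n$ is a bounded convex domain with $\mathcal C^\infty$ boundary, and $0\in\Omega$. We write $d(a)$ for the distance to $\partial\Omega$, $|E|$ for volume, $\sigma$ for surface measure and $\|f\|_p$ for the $L^p(\sigma)$ norm of $f\in H^p=H^p(\Omega)$. For $a\in\Omega$ set
$$P_a=\{v\in\mathbb C^n:\ a+\zeta v\in\Omega\text{ for all }|\zeta|\le1\},\qquad m_a=|P_a|/d(a).$$
We shall see that evaluation at $a$ has norm $\simeq m_a^{-1/p}$ on $H^p$. For a sequence $S\subset\Omega$, the space $\ell^p(S)$ is therefore given the norm $\|\lambda\|_p^p=\sum_{a\in S}m_a|\lambda_a|^p$.

**Definition 1.1.** The sequence $S$ is **dual bounded** in $H^p$ if there are $\rho_a\in H^p$, $a\in S$, with $\rho_a(b)=\delta_{ab}$ on $S$ and $\|\rho_a\|_p\le Cm_a^{1/p}$ (so $\|\rho_a\|_\infty\le C$ if $p=\infty$). For $p<\infty$, it is **$H^p$ interpolating** if each $\lambda\in\ell^p(S)$ is the restriction of some $f\in H^p$. It has the **linear extension property** if $f$ can be given by a bounded linear operator.

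In [1] the normalization is $\|k_a\|_{p'}$, where $k_a$ is the Szegő kernel. For finite type and $1\le p<\infty$ this is $\simeq m_a^{-1/p}$, so the definitions agree.

In the disc these properties are equivalent, by Carleson [9] and Shapiro–Shields [23]. Schuster and Seip [22] proved the same for its Bergman spaces. In the ball, Amar [3] deduced from dual boundedness in $H^p$ the linear extension property for $1\le q<p$; see also [2], [4]. For convex domains of finite type, the main theorem of [1] gives it for $q<\min(p,2)$ if $p<\infty$, and for $q<\infty$ if $p=\infty$. Our first result replaces this loss in the exponent by a gain.

**Theorem 1.2.** *Let $\Omega$ be convex of finite type and $S\subset\Omega$. There is $p(S)\in[0,\infty]$ such that, for $0<p<\infty$, the following are equivalent:*

*(i) $S$ is dual bounded in $H^p$;*

*(ii) $S$ is $H^p$ interpolating;*

*(iii) $S$ is $H^p$ interpolating with the linear extension property;*

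*(iv) $p<p(S)$.*

*In particular, a sequence which is dual bounded in $H^p$ has the linear extension property in $H^q$ for all $0<q<p+\varepsilon$, for some $\varepsilon>0$.*

No $\varepsilon$ works for all sequences. Indeed, for a separated sequence in the slice $\{z_2=0\}$ of the ball of $\mathbb C^2$, the problem is that of interpolation in the Bergman space of the disc. By Seip's theorem [15, Chapter 5], $1/p(S)$ is then the upper density of $S$, which is arbitrary.

Next we ask whether finite type is needed.

**Theorem 1.3.** *Let $\Omega$ be any smoothly bounded convex domain and let $S$ be dual bounded in $H^\infty$.*

*(i) $S$ is $H^q$ interpolating for $0<q\le2$.*

*(ii) If $n=2$, $S$ is $H^q$ interpolating with the linear extension property for $0<q<\infty$.*

**Theorem 1.4.** *For each $n\ge3$ there are a smoothly bounded convex domain $\Omega\subset\mathbb C^n$ and a sequence $S\subset\Omega$ which is dual bounded in $H^p$ for all $0<p\le\infty$, but is $H^q$ interpolating for no $q$ with $2+\frac2{n-2}<q<\infty$.*

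So the case $p=\infty$ of the theorem of [1] holds without finite type exactly when $n\le2$. The exponents for which its interpolation statement survives in all dimensions are exactly $q\le2$. For infinite type we do not settle the range $2<q\le2+\frac2{n-2}$, nor what follows in general from dual boundedness with $p<\infty$.

Here is an outline of the proofs.

- For Theorem 1.2 we first show that $\sum m_a\delta_a$ is a Carleson measure, as Thomas [25] did in the ball. We damp the functions $\rho_a$ by exponential factors like those of Jones [16]. Our factors are not holomorphic, so we apply the Szegő projection and control the error by the conjugation method of Coifman, Rochberg and Weiss [12]. The passage beyond $p$ follows the idea of Šneĭberg's stability theorem (see [17]).
- For Theorem 1.3 we build from the $\rho_a$ a bounded plurisubharmonic function with large Hessian near $S$. We use it in a covering argument and in an $L^2$ estimate of Berndtsson [5].
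- For Theorem 1.4 we put in the boundary many thin flat pieces, at different scales, all pointing to one small region.

Section 2 contains the geometry common to all convex domains, and section 3 the tools special to finite type. Section 4 treats Carleson measures. Theorems 1.2 and 1.3 (ii) are proved in section 5, Theorem 1.4 in section 6, and Theorem 1.3 (i) in section 7. No result of [1] is used.

## 2. A family of balanced convex sets.

Unless stated otherwise, the constants in $\lesssim$ depend only on $\Omega$, the exponents and the constant in Definition 1.1. We fix a smooth convex defining function $r$, with bounded Hessian on $\mathbb C^n$ and $-r\simeq d$ on $\Omega$.

We use the basic theory of Hardy spaces [24]: harmonic majorants, convergence of dilates, and the nontangential maximal theorem. It gives
$$\int_{\{d<s\}}|f|^p\,dV\lesssim s\|f\|_p^p.\tag{2.1}$$

### 2.1. Geometry.

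Let $|v|_a$ be the norm with unit ball $P_a$, and set $\langle z\rangle_a=1+|z-a|_a$. The inradius of $P_a$ is $d(a)$, so $|v|_a\le|v|/d(a)$. By convexity,
$$P_{sa+(1-s)z}\supset sP_a\qquad(z\in\overline\Omega,\ 0<s\le1).\tag{2.2}$$
Use this with the points $z=a\pm(b-a)/|b-a|_a$. For $a,b\in\Omega$ we get
$$P_b\subset\langle b\rangle_aP_a,\qquad\text{and}\qquad P_b\supset(1-|b-a|_a)P_a\ \text{ if }|b-a|_a<1.\tag{2.3}$$
The corresponding inequalities hold for $d(a)$ and $d(b)$.

The area of a convex body increases with the body, and is at most $2n$ times its volume divided by its inradius. Hence
$$\sigma(\partial\Omega\cap(a+KP_a))\lesssim K^{2n-1}m_a,\qquad \int\langle y\rangle_a^{-2n}\,d\sigma(y)\lesssim m_a.\tag{2.4}$$

**Lemma 2.1.** *For $a\in\Omega$ and an integer $N\ge1$ there are holomorphic maps $h_a=h_{a,N}:\Omega\to\mathbb C$ and $w_a:\Omega\to\mathbb C^n$ such that*
$$h_a(a)=1,\qquad|h_a|\le2,\qquad|h_a(z)|\le C_N\langle z\rangle_a^{-N},\qquad|w_a|^2\le n.$$
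*On $a+P_a$ we have $|h_a|\simeq1$, $|w_a(z)|\simeq|z-a|_a$ and $|w_a'(z)v|\simeq|v|_a$. The constants depend only on $n$ and $N$.*

*Proof.* The complex linear forms $\ell$ with $\operatorname{Re}\ell(z-a)\le1$ on $\Omega$ form a compact set, and $|v|_a=\max_\ell|\ell(v)|$. Choose $\ell_1,\dots,\ell_n$ in this set with determinant of largest modulus. Cramer's rule gives $\max_j|\ell_j(v)|\le|v|_a\le\sum_j|\ell_j(v)|$. In the coordinates $\xi_j=\ell_j(z-a)$ take
$$h_a=\prod_j\Big(1-\frac{\xi_j}{2nN}\Big)^{-N},\qquad w_a=\Big(\frac{\xi_j}{2-\xi_j}\Big)_{j\le n}.$$
The bounds follow from $\operatorname{Re}\xi_j\le1$ on $\Omega$ and $|\xi_j|\le1$ on $a+P_a$. ■

Apply the mean value inequality on $a+P_a\subset\{d\le2d(a)\}$ to $|fh_a|^p$, and then (2.1). For all $0<p<\infty$ and all $N$ this gives
$$|f(a)|^p\lesssim\frac1{m_a}\int|f(y)|^p\langle y\rangle_a^{-N}\,d\sigma(y).\tag{2.5}$$
Also $\|h_a\|_p^p\lesssim m_a$ for large $N$, by (2.4). So evaluation at $a$ has norm $\simeq m_a^{-1/p}$.

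### 2.2. First properties of dual bounded sequences.

**Lemma 2.2.** *Let $S$ be dual bounded in $H^p$, $0<p\le\infty$.*

*(i) $S$ is dual bounded in $H^q$ for $q<p$.*

*(ii) If $p\le1$, $S$ has the linear extension property in $H^p$.*

*(iii) For small $c>0$ the sets $a+cP_a$, $a\in S$, are disjoint, and $|\rho_a|\ge1/2$ on $a+cP_a$.*

*Proof.* For (i) use $\rho_ah_a$ and Hölder's inequality. For (ii) use $\sum\lambda_a\rho_a$.

By (2.3) and (2.5), $|\rho_a|\lesssim1$ on $a+\frac12P_a$. The Schwarz lemma then gives $|\rho_a|\ge1/2$ on $a+3cP_a$. If $a+cP_a$ meets $b+cP_b$, then $P_b\subset2P_a$ by (2.3). So $b\in a+3cP_a$, and $b=a$. ■

By the open mapping theorem, an $H^p$ interpolating sequence admits interpolants with $\|f\|_p\le C\|\lambda\|_p$. In particular it is dual bounded. By normal families, to prove interpolation or the linear extension property it is enough to treat finite subsets of $S$ with uniform constants.

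## 3. Convex domains of finite type.

In this section $\Omega$ is of finite type $M$.

### 3.1. Known estimates.

Let $\pi a\in\partial\Omega$ be the radial projection of $a$, chosen arbitrarily for $a=0$. For a unit vector $v$, the number $1/|v|_a$ is McNeal's radius $\tau(a,v,|r(a)|)$. So $a+P_a$ is comparable to his polydisc at $a$ with parameter $d(a)$. We use the following results.

**(F1)** [19], [20]. There is a pseudo-distance $\delta$ on $\partial\Omega$ whose balls satisfy $\sigma(B(x,Ks))\lesssim K^Q\sigma(B(x,s))$ for $K\ge1$ and some $Q$. With $B_a=B(\pi a,d(a))$,
$$\sigma(B_a)\simeq m_a,\qquad1+\delta(y,\pi a)/d(a)\lesssim\langle y\rangle_a^M.$$
By [18] we may assume that $\delta^\theta$ is a distance for some $0<\theta\le1$.

**(F2)** [20]. The Szegő projection $\mathcal C$ is a Calderón–Zygmund operator on $(\partial\Omega,\delta,\sigma)$. For $z\in\Omega$ and $y\in\partial\Omega$ its kernel satisfies
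$$|\nabla_z^j\mathcal C(z,y)|\le C_j\,s^{-j}/\sigma(B(y,s)),\qquad s=d(z)+\delta(\pi z,y).$$
In particular $\mathcal C$ is bounded on $L^p$ with any Muckenhoupt $A_p$ weight, $1<p<\infty$.

**(F3)** (Malliavin condition; [8], see also [10].) If $\psi$ is plurisubharmonic and smooth on $\overline\Omega$, with Levi form $\mathcal L\psi(z;v)$, then
$$\int_\Omega\sup_{v\in P_z}\mathcal L\psi(z;v)\,\frac{dV(z)}{d(z)}\lesssim\int_\Omega d\,\Delta\psi\,dV.$$
For $\psi\ge0$ the right side is $\lesssim\int\psi\,d\sigma$, by Green's formula.

Let $\mathcal M$ be the Hardy–Littlewood operator. For $g\ge0$, $N>MQ$ and any fixed $C$, (F1) gives
$$\frac1{m_a}\int g\,\langle y\rangle_a^{-N}d\sigma\lesssim\inf_{CB_a}\mathcal Mg.\tag{3.1}$$

### 3.2. Splitting a function according to its size.

For $p\le1$ the next proof uses the tent space method of [11]. Atomic decompositions on these domains are due to Grellier and Peloso [14].

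**Lemma 3.1.** *Let $0<p<\infty$. There are $0<p_0<p<p_1<\infty$ such that every $f$ holomorphic near $\overline\Omega$ can be written $f=\sum_{k\in\mathbb Z}f_k$ in $\Omega$, with $f_k\in H^{p_1}$ and*
$$\sum_k\sum_{i=0,1}2^{k(p-p_i)}\|f_k\|_{p_i}^{p_i}\lesssim\|f\|_p^p.$$

*Proof.* If $p>1$, take $1<p_0<p<p_1$ and $f_k=\mathcal C(f\mathbf 1_{\{2^k<|f|\le2^{k+1}\}})$.

Let $p\le1$, $p_0=p/2$ and $p_1=2$. Fix an integer $l\ge1$ with $lp_0>Q$. Put $R=\sum z_j\partial_j$, and give $X=\partial\Omega\times(0,1)$ the measure $d\sigma\,dt/t$. For $G\in L^2(X)$, with $G_t=G(\cdot,t)$, set
$$\Pi G(z)=\frac{2^{l+1}}{l!}\int_0^1t^l\,(R^l\mathcal CG_t)(e^{-t}z)\,\frac{dt}t.$$
The Cauchy estimates give, for $0<s<1$,
$$s\|(\nabla\Pi G)(e^{-s}\cdot)\|_2\lesssim\int_0^1\frac{st^l}{(s+t)^{l+1}}\|G_t\|_2\frac{dt}t.$$
Since $\Pi G(0)=0$, Young's inequality and the Littlewood–Paley inequality yield $\|\Pi G\|_2\lesssim\|G\|_{L^2(X)}$.

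Suppose $G$ is supported in $B\times(0,s)$, where $B=B(x,s)$. By (F2), $|\Pi G(y)|\lesssim2^{-jl}\sigma(B)^{-1/2}\|G\|_{L^2(X)}$ when $\delta(x,y)\simeq2^js$ and $j$ is large. On $CB$ we use Hölder's inequality. Together these give
$$\|\Pi G\|_{p_0}^{p_0}\lesssim\sigma(B)^{1-p_0/2}\|G\|_{L^2(X)}^{p_0}.\tag{3.2}$$

Now let $F(y,t)=t(Rf)(e^{-t}y)$, and define
$$T_k=\{(y,t)\in X:\ 2^k<|f(e^{-t}y)|\le2^{k+1}\},\qquad O_k=\bigcup_{(y,t)\in T_k}B(y,t),\qquad E_k=\|F\mathbf 1_{T_k}\|^2_{L^2(X)}.$$
By (2.5) and (3.1), $\mathcal M(|f|^{p/2})\gtrsim2^{kp/2}$ on $O_k$. The maximal theorem and Green's formula give
$$\sum_k2^{kp}\sigma(O_k)\lesssim\|f\|_p^p,\qquad\sum_k2^{k(p-2)}E_k\lesssim\int_\Omega d\,\Delta|f|^p\,dV\lesssim\|f\|_p^p.$$

Put $f_k=\Pi(F\mathbf 1_{T_k})$, so that $\|f_k\|_2^2\lesssim E_k$. Vitali's lemma provides disjoint balls $B(y_i,t_i)\subset O_k$ such that the sets $B(y_i,Ct_i)\times(0,Ct_i)$ cover $T_k$. Split $T_k$ accordingly. By (3.2) and Hölder's inequality,
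$$2^{k(p-p_0)}\|f_k\|_{p_0}^{p_0}\lesssim\big(2^{kp}\sigma(O_k)\big)^{1-p_0/2}\big(2^{k(p-2)}E_k\big)^{p_0/2}.$$
So the $f_k$ satisfy the required estimate, and their sum is $\Pi F$.

Finally, homogeneous expansion shows that
$$f(z)-\Pi F(z)=f(0)+\frac{2^{l+1}}{l!}\int_1^\infty t^{l}(R^{l+1}f)(e^{-2t}z)\,dt.$$
This function is bounded by $C\|f\|_p$. We add it to one $f_k$ with $2^k\simeq\|f\|_p$. ■

## 4. Carleson measures.

**Definition 4.1.** We call $S$ a **Carleson sequence** if for each $1<t<\infty$ there is $N$ such that
$$\sum_{a\in S}m_a\Big(\frac1{m_a}\int g\,\langle y\rangle_a^{-N}d\sigma\Big)^t\lesssim\int g^t\,d\sigma\qquad(g\ge0).\tag{4.1}$$

Taking $t=2$ and using (2.5) with exponent $p/2$, such a sequence satisfies
$$\sum_{a\in S}m_a|f(a)|^p\lesssim\|f\|_p^p\qquad(0<p<\infty).\tag{4.2}$$

### 4.1. Domains of finite type.

**Proposition 4.2.** *Let $\Omega$ be of finite type and let $S$ be dual bounded in some $H^p$. Then $S$ is a Carleson sequence, and for each ball $B=B(x,s)$,*
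$$\sum_{\pi a\in B,\ d(a)\le s}m_a\lesssim\sigma(B).\tag{4.3}$$

*Proof.* We may assume $p\le1$. Let $A$ be a finite set of points occurring in (4.3), and let $m(A)=\sum_Am_a$. The holomorphic map $F=(\rho_ah_aw_a)_{a\in A}$, with values in a Euclidean space, vanishes on $A$. Put $\psi=|F|^{p/2}$.

We have $|F|^p\lesssim\sum_A|\rho_ah_a|^p$. Moreover $|h_a|\lesssim2^{-jN/M}$ outside $2^jB$. For large $N$, the Cauchy–Schwarz inequality on $B$ and on each dyadic annulus gives
$$\int\psi\,d\sigma\lesssim(m(A)\sigma(B))^{1/2}.\tag{4.4}$$

Fix $a\in A$, and let $\omega(t)$ be the mean of $\psi$ on $\{|\xi|=t\}$, in the coordinates of Lemma 2.1. Since $F(a)=0$, the functions $\zeta\mapsto|F(a+\zeta v)/\zeta|^{p/2}$ are subharmonic. Thus $\omega(t)/t^{p/2}$ increases. For $t_0=c/(2n)$ we have $\omega(t_0)\gtrsim1$ by Lemma 2.2 (iii). Therefore
$$1\lesssim\omega(2t_0)-\omega(t_0)\lesssim\int_{|\xi|<2t_0}\Delta_\xi\psi\,dV(\xi)\lesssim\frac1{m_a}\int_{a+cP_a}\sup_{v\in P_z}\mathcal L\psi(z;v)\frac{dV(z)}{d(z)}.$$
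Here and in (F3) we replace $\psi$ by $(|F(\kappa z)|^2+\varepsilon)^{p/4}$, with $\kappa<1$ close to $1$ and $\varepsilon$ small. This changes the means and the boundary integral as little as we wish.

Sum over the disjoint sets $a+cP_a$. By (F3) and (4.4) we get $m(A)\lesssim(m(A)\sigma(B))^{1/2}$, which proves (4.3).

By Vitali's lemma, (4.3) implies $\sum_{B_a\subset O}m_a\lesssim\sigma(O)$ for open sets $O$. Apply this to the level sets of $\mathcal Mg$. With (3.1) and the maximal theorem we obtain (4.1). ■

### 4.2. A bounded plurisubharmonic function.

In the rest of this section $\Omega$ is of arbitrary type and $S$ is dual bounded in $H^\infty$. By the Schwarz lemma we can decrease $c$ so that $8(n+1)|\rho_b|^2\le1$ on $a+cP_a$ for $b\ne a$.

**Lemma 4.3.** *For each finite $A\subset S$ there is a smooth plurisubharmonic function $\psi$ on $\Omega$ with $0\le\psi\lesssim1$ and*
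$$\mathcal L\psi(z;v)\gtrsim|v|_a^2\qquad(a\in A,\ z\in a+cP_a).$$

*Proof.* Choose an integer $k\ge1$ with $2^k\ge\#A$, and set
$$u_b=8|\rho_b|^2(1+|w_b|^2),\qquad\psi=\Big(1+\sum_{b\in A}u_b^k\Big)^{1/k}.$$
Then $\psi\lesssim1$, and $\psi$ is a convex increasing function of the plurisubharmonic functions $u_b$. On $a+cP_a$ we have $u_a\ge2$ and $u_b\le1$ for $b\neq a$. So $\psi^k\le2u_a^k$ and $\partial\psi/\partial u_a\ge1/2$ there. Hence $\mathcal L\psi\ge\frac12\mathcal Lu_a\gtrsim|\rho_a|^2|w_a'v|^2\gtrsim|v|_a^2$. ■

### 4.3. Domains in $\mathbb C^2$.

**Lemma 4.4.** *Let $n=2$. Then $\sum_Sm_a\lesssim1$. Let $\Sigma$ be a bidisc of radii $D\le T$, in some orthonormal coordinates, such that $-r\lesssim D$ on the double of $\Sigma$. Then*
$$\sum_{a+cP_a\subset\Sigma}m_a\lesssim DT^2.$$

*Proof.* The function of Lemma 4.3 has $\Delta\psi\gtrsim d(a)^{-2}$ on $a+cP_a$. So $m_a\lesssim\int_{a+cP_a}(-r)\Delta\psi\,dV$. For smooth $\chi\ge0$, Green's formula applied to dilates of $\psi$ gives
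$$\int_\Omega\chi(-r)\Delta\psi\,dV\lesssim\int_\Omega|\Delta(\chi r)|\,dV+\int\chi\,d\sigma.$$
The choice $\chi=1$ proves the first claim, and the second one when $D\ge1$. If $D<1$, take $\chi=1$ on $\Sigma$, supported in its double, with $|\nabla^j\chi|\lesssim D^{-j}$. Then $|\Delta(\chi r)|\lesssim1/D$ in $\Omega$, and both terms are $\lesssim DT^2$. ■

**Proposition 4.5.** *If $n=2$ and $S$ is dual bounded in $H^\infty$, then $S$ is a Carleson sequence.*

*Proof.* Let $\tau_a$ be the diameter of $P_a$, and put $r_a(v)=\sum_j\partial_jr(a)v_j$. Convexity gives
$$2\operatorname{Re}r_a(z-a)\le-r(a)\qquad(z\in\overline\Omega),\tag{4.5}$$
so $|r_a(v)|\lesssim d(a)|v|_a$. Near the boundary $\ker r_a$ is a complex line. It follows that $P_a$ is comparable to $\{|r_a(v)|\le d(a),\ |v|\le\tau_a\}$, and $m_a\simeq d(a)\tau_a^2$.

*Step 1. A local maximal inequality.* Set
$$Q_z=\{y\in\partial\Omega:\ [0,y]\text{ meets }z+\tfrac12P_z\},\qquad T_x=\{z\in\Omega:\ d(z)\le2d(x),\ Q_z\cap Q_x\ne\emptyset\}.$$
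For $z'\in[0,y]$ we have $|z'-y|\simeq d(z')$. By (2.3), $\langle z'\rangle_b\simeq\langle z\rangle_b$ for $z'\in z+\frac12P_z$ and every $b\in\Omega$. These two facts give $Q_z\subset z+CP_z$ and
$$\langle z\rangle_b\simeq\langle x\rangle_b\qquad\text{if }z\in T_x\text{ and }d(b)\gtrsim d(x).\tag{4.6}$$
In particular $T_x\subset x+CP_x$.

Put $\tilde g(z)=m_z^{-1}\int_{Q_z}g\,d\sigma$. Then $\tilde g\lesssim\|g\|_\infty$ by (2.4). Selecting points by decreasing dyadic values of $d$, we can cover $\{\tilde g>s\}$ by sets $T_{x_i}$, with $\tilde g(x_i)>s$ and the $Q_{x_i}$ disjoint. By Marcinkiewicz's theorem, for any measure $\mu$ on $\Omega$,
$$\int\tilde g^{\,t}d\mu\lesssim\sup_x\frac{\mu(T_x)}{m_x}\int g^td\sigma.\tag{4.7}$$

*Step 2. Reduction to a packing estimate.* Fix $K\ge1$. We write $X\preceq Y$ for $X\le CK^CY$, with $C$ allowed to depend on $t$. Let
$$W_a=\{z\in\Omega:\ \langle z\rangle_a\le CK,\ C^{-1}d(a)\le d(z)\le Cd(a)\}.$$
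If $\langle y\rangle_a\le K$, choose $z_0\in[0,y]$ with $d(z_0)\simeq d(a)$. Every $z\in z_0+\frac13P_{z_0}$ lies in $W_a$ and has $y\in Q_z$. So Fubini's theorem gives
$$\frac1{m_a}\int_{\langle y\rangle_a\le K}g\,d\sigma\lesssim\frac1{|P_a|}\int_{W_a}\tilde g\,dV.$$
Shrink the convex set $\Omega\cap\{\langle z\rangle_a\le CK\}$ towards $a$ by the factor $1-s$. On the image $\tau_z\ge s\tau_a$, by (2.2). The remainder has volume $\preceq s|P_a|$. Hence $\int_{W_a}(\tau_a/\tau_z)^{1/2}dV\preceq|P_a|$. With $\gamma=(t-1)/2$, Hölder's inequality now gives
$$\sum_am_a\Big(\frac1{m_a}\int_{\langle y\rangle_a\le K}g\,d\sigma\Big)^t\preceq\int\tilde g^{\,t}d\mu,\qquad d\mu(z)=\sum_a\Big(\frac{\tau_z}{\tau_a}\Big)^\gamma\mathbf 1_{W_a}(z)\frac{dV(z)}{d(a)}.$$
It suffices to prove $\mu(T_x)\preceq m_x$. Indeed (4.1) then follows from (4.7) by summing over dyadic $K$, with $N$ large.

Fix $x$, put $d=d(x)$, and consider only those $a$ for which $W_a$ meets $T_x$. They satisfy $d(a)\lesssim d$. The set $W_a\cap T_x$ has volume $\preceq d(a)^2\min(\tau_a,\tau_x)^2$, and on it $\tau_z\preceq\min(\tau_a,\tau_x)$. So $a$ contributes $\preceq m_a\min(1,\tau_x/\tau_a)^{2+\gamma}$ to $\mu(T_x)$. We are reduced to showing, for $\tau=2^j\tau_x$ and $j\ge0$, that
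$$\sum_{\tau\le\max(\tau_a,\tau_x)<2\tau}m_a\preceq d\,\tau^2.\tag{4.8}$$

*Step 3. Proof of (4.8).* By the first claim of Lemma 4.4 we may assume that $d$ is small. For $a$ as in (4.8) put $a'=(1-d)a$. Then $d(a')\simeq d$ and $P_a\subset2P_{a'}$. By (4.6), $\langle x\rangle_{a'}\lesssim K$. Consequently
$$\tau_{a'}\gtrsim\tau/K,\qquad|r_{a'}(x-a')|\lesssim Kd.$$
Also $|a'-x|\lesssim K\tau$, because $W_a$ meets $T_x$. Since $r$ is convex with bounded Hessian,
$$|r_{a'}-r_x|^2\lesssim r(x)-r(a')-2\operatorname{Re}r_{a'}(x-a')\lesssim Kd.$$

Let $(e,\nu)$ be an orthonormal basis with $e\in\ker r_{a'}$. For some fixed $c_1>0$, the disc $\{a'+\zeta e:|\zeta|\le2c_1\tau/K\}$ lies in $\Omega$. Let $b$ be another point in (4.8) with $|b'-a'|\le c_1\tau/K$, and write $b'-a'=\alpha e+\beta\nu$. From
$$r_{a'}(b'-a')=r_{a'}(x-a')+r_{b'}(b'-x)+(r_{a'}-r_{b'})(b'-x)$$
we get $|\beta|\lesssim K\sqrt d$. Apply (4.5) at $b'$ to the points of the disc, and then at $a'$ to the point $b'$:
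$$\frac{2c_1\tau}K|r_{b'}(e)|\le Cd+\operatorname{Re}(r_{b'}-r_{a'})(b'-a')\le CK^2d+\frac{c_1\tau}K|r_{b'}(e)|.$$
So the lines $\ker r_{a'}$ and $\ker r_{b'}$ make an angle $\preceq d/\tau$.

Now $b+P_b$ lies in $x+\{|r_{b'}(v)|\lesssim Kd,\ |v|\lesssim K\tau\}$. Therefore all these sets lie in one bidisc centered at $x$, with radius $D=CK^Cd$ along $\nu$ and radius $T\preceq\tau$, $T\ge D$, along $e$. On its double, $-r(z)\le-r(a')-2\operatorname{Re}r_{a'}(z-a')\lesssim D$. By Lemma 4.4 these points $b$ have total mass $\preceq d\tau^2$. The points $a'$ can be split into $O(K^8)$ sets of diameter at most $c_1\tau/K$, and (4.8) follows. ■

## 5. Interpolation in $H^p(\Omega)$.

### 5.1. Below the exponent $p$.

The following argument is the one used for the ball in [3].

**Lemma 5.1.** *A Carleson sequence which is dual bounded in $H^p$ has the linear extension property in $H^q$ for $q<p$.*

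*Proof.* By Lemma 2.2 we may assume $1<q<p<\infty$. Define $t>1$ by $1/q=1/p+1/(tp')$, and put $E\lambda=\sum\lambda_a\rho_ah_a$. Then
$$|E\lambda|\le\Big(\sum|\lambda_a|^q|\rho_a|^p\Big)^{1/p}\Big(\sum|\lambda_a|^{q/t}|h_a|^{p'}\Big)^{1/p'}.$$
Let $\|\lambda\|_q=1$. The first factor is bounded in $L^p$. For large $N$ the second is bounded in $L^{tp'}$, by the dual form of (4.1) for the exponent $t'$. Hölder's inequality concludes. ■

With Proposition 4.5, this proves **Theorem 1.3 (ii)**.

### 5.2. At the exponent $p$.

**Proposition 5.2.** *Let $\Omega$ be of finite type and $1<p<\infty$. If $S$ is dual bounded in $H^p$, it has the linear extension property in $H^p$.*

We may suppose $S$ finite. Fix $N_0$ with $\theta N_0>Q$, and set
$$D_a(y)=1+\big(\delta(y,\pi a)/d(a)\big)^\theta,\qquad\beta_a=D_a^{-N_0},\qquad U=\sum_{a\in S}\beta_a.$$
Order $S$ by decreasing $d(a)$. Let $U_a$ be the sum of $\beta_a$ and of all later $\beta_b$, and let $u_a$ be the mean of $U$ on $B_a$. Comparison with $\int_0^\infty e^{-\varepsilon s}ds$ gives
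$$\sum_a\beta_ae^{-\varepsilon U_a}\le1/\varepsilon.\tag{5.1}$$

**Lemma 5.3.** *We have $\|U\|_{BMO}\lesssim1$ and $U-u_a\ge U_a-C-C\log D_a$.*

*Proof.* For $s>0$ let $U^s=\sum_{d(b)>s}\beta_b$. By (4.3), a ball of radius $t$ contains boundedly many points $\pi b$ with $t\le d(b)<2t$. So the sum of the $\beta_b$ with $t\le d(b)<2t$ is bounded. Also
$$|\beta_b(x)-\beta_b(y)|\lesssim(\delta(x,y)/d(b))^\theta\beta_b(x)\qquad\text{if }\delta(x,y)\le d(b).$$
Summing over dyadic values of $t$, we get
$$|U^s(x)-U^s(y)|\lesssim\log(2+\delta(x,y)/s).$$

Let $B=B(x,s)$ and $d(b)\le s$. If $\pi b\in CB$, we use $\int\beta_b\,d\sigma\lesssim m_b$. If $\delta(x,\pi b)\simeq2^js$ with $j$ large, then on $B$
$$\beta_b\lesssim\big(d(b)/2^js\big)^{\theta N_0}\lesssim2^{-j(\theta N_0-Q)}\,m_b/\sigma(2^jB).$$
So (4.3) gives $\int_B(U-U^s)\,d\sigma\lesssim\sigma(B)$.

These two estimates prove the $BMO$ bound, and show that $|u_a-U^{d(a)}(\pi a)|\lesssim1$. Since $U\ge U_a+U^{d(a)}$, the second claim follows. ■

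*Proof of the proposition.* By the John–Nirenberg inequality there is $\varepsilon_0\in(0,1)$ with the following properties for real $|x|\le\varepsilon_0$. The weights $e^{-pxU}$ are uniformly in $A_p$, and for large $N$
$$\int e^{p|x||U-u_b|}\langle y\rangle_b^{-N}d\sigma\lesssim m_b.$$
Let $H\in H^p$. By (2.5) with exponent $p/4$ and the Cauchy–Schwarz inequality,
$$|e^{-xu_b}H(b)|^{p/2}\lesssim\frac1{m_b}\int|e^{-xU}H|^{p/2}\langle y\rangle_b^{-N}d\sigma.$$
Hence $\sum_bm_b|e^{-xu_b}H(b)|^p\lesssim\|e^{-xU}H\|_p^p$, by (4.1).

For $G\in L^p(\sigma)$ consider the entire $\ell^p(S)$-valued function
$$\Phi(\zeta)=\Big(e^{-\zeta u_b}\,\mathcal C(e^{\zeta U}G)(b)\Big)_{b\in S}.$$
The last estimate and (F2) show that $\|\Phi(\zeta)\|_p\lesssim\|G\|_p$ for $|\zeta|\le\varepsilon_0$. By Cauchy's inequality,
$$\|\Phi(\varepsilon)-\Phi(0)\|_p\lesssim\varepsilon\|G\|_p\qquad(0<\varepsilon<\varepsilon_0/2).\tag{5.2}$$

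Given $\lambda\in\ell^p(S)$, choose
$$G=\sum_a\lambda_a\,e^{-\varepsilon(U-u_a)}\rho_ah_a.$$
For large $N$, Lemma 5.3 and (F1) give $e^{-\varepsilon(U-u_a)}|h_a|\lesssim\beta_ae^{-\varepsilon U_a}\le1$. By Hölder's inequality and (5.1),
$$|G|\lesssim\varepsilon^{-1/p'}\Big(\sum|\lambda_a\rho_a|^p\Big)^{1/p},\qquad\text{so}\qquad\|G\|_p\lesssim\varepsilon^{-1/p'}\|\lambda\|_p.$$
The function $e^{\varepsilon U}G$ belongs to $H^p$ and equals $e^{\varepsilon u_b}\lambda_b$ at $b$. Thus $\Phi(\varepsilon)=\lambda$.

Put $T\lambda=\mathcal CG$. Then (5.2) reads
$$\|(T\lambda)|_S-\lambda\|_p\lesssim\varepsilon^{1/p}\|\lambda\|_p.$$
Fix $\varepsilon$ so small that the left side is at most $\frac12\|\lambda\|_p$. The map $\lambda\mapsto(T\lambda)|_S$ then has an inverse of norm at most $2$. Composing $T$ with this inverse gives the extension operator. ■

### 5.3. Above the exponent $p$.

**Proposition 5.4.** *Let $\Omega$ be of finite type and $0<p<\infty$. If $S$ is $H^p$ interpolating, it is $H^q$ interpolating for some $q>p$.*

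*Proof.* By Proposition 4.2, $S$ is a Carleson sequence. We may suppose it finite. Let $q=p/(1-\varepsilon)$ with $\varepsilon$ small, and let $\|\lambda\|_q=1$. The constants below do not depend on $\varepsilon$.

Choose $f$ with $\|f\|_p\lesssim1$ and $f|f|^{-\varepsilon}=\lambda$ on $S$. After a dilation and a small polynomial correction, $f$ is holomorphic near $\overline\Omega$. Take the functions $f_k$ of Lemma 3.1 and define, on $S$ and on $\partial\Omega$,
$$\Lambda^p=\sum_k\sum_{i=0,1}2^{k(p-p_i)}|f_k|^{p_i}.$$
Then $\int\Lambda^pd\sigma\lesssim1$. By (4.2) for $p_0$ and $p_1$, also $\sum m_a\Lambda(a)^p\lesssim1$.

Where $\Lambda=0$ all the $f_k$ vanish. Elsewhere $|f_k|\le\Lambda(\Lambda/2^k)^{p/p_i-1}$ for $i=0,1$. So for some $\gamma>0$,
$$|f_k|\le\Lambda\,e^{-\gamma|\log(2^k/\Lambda)|}.$$
Put $g=\sum2^{-\varepsilon k}f_k$. Summing geometric series, we obtain
$$|f|\lesssim\Lambda,\qquad\sum_k2^{-\varepsilon k}|f_k|\lesssim\Lambda^{1-\varepsilon},\qquad|g-\Lambda^{-\varepsilon}f|\lesssim\varepsilon\Lambda^{1-\varepsilon}.$$
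So the series converges in $H^q$, and $\|g\|_q\lesssim1$.

We have $|x-x^{1-\varepsilon}|\lesssim\varepsilon$ for bounded $x\ge0$. With $x=|f|/\Lambda$ this gives $|g-\lambda|\lesssim\varepsilon\Lambda^{1-\varepsilon}$ on $S$. Hence $\|g|_S-\lambda\|_q\lesssim\varepsilon$. For small $\varepsilon$ this error is at most $1/2$, and iteration gives exact interpolation. ■

*Proof of Theorem 1.2.* Let $p(S)$ be the supremum of the exponents for which $S$ is dual bounded, or $0$ if there are none. We know that (iii) implies (ii), and that (ii) implies (i). Lemma 2.2 (ii) and Proposition 5.2 show that (i) implies (iii). By Proposition 5.4, (ii) implies (iv). By Lemma 2.2 (i), (iv) implies (i). ■

## 6. An example of infinite type.

Let $k=n-2\ge1$. We use coordinates $(\zeta,w,z)\in\mathbb C\times\mathbb C\times\mathbb C^k$, with $s=\operatorname{Re}w$ and $x=\operatorname{Re}z$, and the sup norm on $\mathbb C^k$. In subsection 6.1 the constants in $\lesssim$ depend only on $n$.

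### 6.1. A polyhedral model.

Fix an integer $l\ge2$ and a large number $\Lambda$. Put
$$\eta=\Lambda^{-l},\qquad J=\lfloor\tfrac12(2\Lambda\eta)^{-k}\rfloor,\qquad\omega_j=2^{-j}\eta,\qquad\kappa_j=4^{-j^2},\qquad t_j=\kappa_j\omega_j.$$
For $1\le j\le J$ let $I_j$ be the set of odd multiples of $2^{-j}$ in $(0,1)$. Let $G_j$ be the set of $u\in I_j^k$ whose distance to $I_i^k$ is at least $\Lambda\omega_i$ for every $i<j$. The number of excluded points is at most
$$\sum_{i<j}2^{(i-1)k}(2^{j+1}\Lambda\omega_i)^k\le J(2\Lambda\eta)^k2^{(j-1)k}\le\tfrac12\#I_j^k.$$
So $\#G_j\simeq2^{jk}$.

The model is $\mathcal D=\{\operatorname{Re}\zeta>\varphi(s,x)\}$, where
$$\varphi(s,x)=(\eta-s)_++\sum_{i\le k}\ \sum_{j\le J}\kappa_j\sum_{v\in I_j}|x_i-vs|.$$
For $u\in G_j$, let $L_u$ be the linear form obtained from the triple sum on replacing $|x_i-vs|$ by $\operatorname{sign}(u_i-v)(x_i-vs)$, with $\operatorname{sign}0=0$. To $u$ we attach the coordinates $(X,w,Z)$, where
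$$X=(\zeta-L_u(w,z))/t_j,\qquad Z=(z-uw)/\omega_j.$$
Since $\varphi-L_u\ge(\eta-s)_++\kappa_j|x-us|$, we have
$$\operatorname{Re}X>|\operatorname{Re}Z|+(\eta-s)_+/t_j\qquad\text{on }\mathcal D.\tag{6.1}$$
In the other direction,
$$0\le\varphi-L_u\le2kt_j\qquad\text{if }s\ge\eta\text{ and }|\operatorname{Re}Z|\le1.\tag{6.2}$$
Indeed, fix $i$. The terms with $v\ne u_i$ of level at most $j$ contribute nothing, because $|u_i-v|s\ge\omega_j$. The term $v=u_i$ contributes at most $t_j$. The later levels contribute at most $\omega_j\sum_{j'>j}2^{j'}\kappa_{j'}\le t_j$.

Let $A$ be the finite set of points given, for $j\le J$ and $u\in G_j$, by
$$w=1,\qquad X=4k+i\Lambda\mu,\qquad Z=i\Lambda\nu,$$
where $\mu\in\mathbb Z$, $\nu\in\mathbb Z^k$, $|\mu|\le(\Lambda t_j)^{-1}$ and $|\nu|\le(\Lambda\omega_j)^{-1}$. The number $n_j$ of points of level $j$ satisfies
$$n_j\,t_j\,\omega_j^{2k}\simeq\eta^k\Lambda^{-k-1}.\tag{6.3}$$

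**Lemma 6.1.** *Let $\Lambda$ be large enough in terms of $l$. If $\Omega'$ is a bounded convex domain with $A\subset\Omega'\subset\mathcal D$, then $A$ is dual bounded in $H^\infty(\Omega')$ with constant $3$. Moreover $|P_a|\lesssim t_j^2\omega_j^{2k}$ for $a$ of level $j$.*

*Proof.* By (6.1), the components of any $v\in P_a$ in the coordinates $(X,w,Z)$ attached to $a$ are bounded. This gives the volume bound, and
$$\langle\cdot\rangle_a\gtrsim1+|X-X(a)|+|Z-Z(a)|.$$

It follows that $\langle b\rangle_a\gtrsim\Lambda$ for distinct $a,b\in A$. This is clear if they come from the same $u$. Suppose they come from different $u\in G_j$ and $u'\in G_{j'}$. Then $|\operatorname{Re}Z(b)|=|u-u'|/\omega_j\ge\Lambda$, by the definition of $G_{j'}$ if $j'>j$, and because $|u-u'|\ge2^{-j}$ otherwise.

Fix a point of $\Omega'$, a level $j$ and $K\ge1$. If $\langle\cdot\rangle_a\le K$ at this point, (6.1) gives $|x-us|\lesssim K\omega_j$ and $(\eta-s)_+\lesssim Kt_j$. For $s\ge\eta/2$ this means $|u-x/s|\lesssim K2^{-j}$. For $s<\eta/2$ it forces $2^j\lesssim K$. In both cases there are $O(K^k)$ possible $u$, and for each of them $O(K^{k+1})$ pairs $(\mu,\nu)$. Hence $\sum_A\langle\cdot\rangle_a^{-2n}\lesssim J$.

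Take $N=2n+2kl+1$ in Lemma 2.1. Then
$$\sum_a|h_a|\le C_NJ,\qquad\sum_{a\ne b}|h_a(b)|\le\gamma:=C_NJ\Lambda^{2n-N}.$$
Since $J\le\Lambda^{kl}$, for large $\Lambda$ we have $\gamma\le1/2$ and $2C_NJ\gamma\le1$. By a Neumann series, any data on $A$ of modulus at most $\gamma$ are then interpolated by a function of norm at most $1$. Subtract from $h_a$ such a function, with values $h_a(b)-\delta_{ab}$. ■

We fix $\Lambda\ge2$ as in this lemma. Let $\Gamma_L=\{(\tau,w,z)\in\mathbb R\times\mathbb C^{k+1}:\ |\tau|,|w|,|z|<L^2\}$.

**Lemma 6.2.** *There is $L$, depending on $l$ and $\Lambda$, with the following property. Let $\tilde\varphi$ be continuous, with $\varphi\le\tilde\varphi\le\varphi+t_J$ over $\Gamma_L$. Let $f$ be holomorphic on the set of points $(\tilde\varphi(s,x)+h+i\tau,w,z)$ with $0<h<2$ and $(\tau,w,z)\in\Gamma_L$. Suppose that $f=(-1)^\mu$ on $A$ and that, for some $2\le q<\infty$,*
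$$\int_{\Gamma_L}|f(\tilde\varphi+h+i\tau,w,z)|^q\,d\tau\,dV(w,z)\le\mathcal N^q\qquad(0<h<2).$$
*Then $\mathcal N^2\gtrsim\Lambda^{-2k-3}\,\eta^{-k+2(k+1)/q}$.*

*Proof.* Fix $j$, $u\in G_j$, $\nu$ and two consecutive values of $\mu$, and write $f$ in the coordinates $(X,w,Z)$. At some point $(X_0,1,i\Lambda\nu)$ of the segment joining the two points of $A$ we have $|\partial_Xf|\ge2/\Lambda$. Let $\mathcal P$ be the polydisc of radius $1/2$ centered at $(X_0,i\Lambda\nu)$. The mean value inequality gives
$$\Lambda^{-2}\lesssim\int_{\mathcal P}|\partial_Xf(X,1,Z)|^2\,dV(X,Z).$$

Let $(X,Z)\in\mathcal P$, $s\ge\eta$ and $|w|\le L$. By (6.2) the point $(X,w,Z)$ has height $h\in[t_j/2,5kt_j]$. It also has $|\tau|+|z|\lesssim1+|w|$. So $f$ is defined there, and $|\partial_Xf|\le C'\mathcal N$. Here and below $C'$ depends on $l$ and $\Lambda$ but not on $L$.

Apply Cauchy's formula at $w=1$ to $(w+1)^{-k-3}\partial_Xf$ on the region $\{s>s_0,\ |w|<L\}$, and average over $s_0\in(\eta,2\eta)$. With $W(w)=(1+|w|)^{-k-3}$, the Cauchy–Schwarz inequality gives
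$$\Lambda^{-2}\lesssim\frac1\eta\int_{\eta<s<2\eta,\ |w|<L}\ \int_{\mathcal P}|\partial_Xf|^2\,W\,dV+C'\mathcal N^2/L^2.$$

We multiply by $t_j\omega_j^{2k}$, return to the coordinates $(\zeta,w,z)$, and sum over $j,u,\mu,\nu$. The regions of integration have bounded overlap. Indeed $h\simeq t_j$ on them, the inequality $|x-us|<\omega_j/2$ determines $u$ for given $j$, and for given $u$ the polydiscs overlap at most twice. They all lie over
$$E=\{\eta<s<2\eta,\ |w|<L,\ |x|\le3\eta,\ |\tau|+|z|\le C(1+|w|)\}.$$
By (6.3),
$$J\eta^k\Lambda^{-k-3}\lesssim\frac1\eta\int_E\int_0^1h\,|\partial_\zeta f|^2\,W\,dh\,d\tau\,dV(w,z)+C'\mathcal N^2/L^2.$$

For fixed $(w,z)$, apply Green's formula in $\zeta$ to $|f|^2$ and to $h$ times a cutoff function at unit scale. It bounds the integral by $C\sup_{0<h<2}\int_{E'}|f|^2W$, where $E'$ is $E$ enlarged by $1$ in the variable $\tau$. Since $\int_{E'}W\lesssim\eta^{k+1}$, Hölder's inequality bounds this in turn by $C\mathcal N^2\eta^{(k+1)(1-2/q)}$.

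Choose $L$ with $C'/L^2\le\eta^k$. As $J\eta^k\simeq\Lambda^{-k}$, the lemma follows. ■

### 6.2. Gluing the models.

*Proof of Theorem 1.4.* For each $l\ge2$ we have $\Lambda_l,\varphi_l,\mathcal D_l,A_l,L_l$ as above. Let $t^{(l)}$ be the corresponding number $t_J$. Convolving the piecewise affine function $\varphi_l$ with a narrow even kernel, we get a smooth convex function $\varphi_l^*$ with $\varphi_l\le\varphi_l^*\le\varphi_l+t^{(l)}/2$. It is still affine on some ball inside the unit ball. For $\xi=(s,x)$ put
$$\Phi=\sum_{l\ge2}\Phi_l,\qquad\Phi_l(\xi)=\varepsilon_l\,\varphi_l^*\big((\xi-\xi_l)/\delta_l\big).$$

The parameters are chosen by induction, starting from $\xi_2=0$. Suppose $\sum_{i<l}\Phi_i$ equals an affine function $\alpha_l$ on a ball $O_l$ centered at $\xi_l$. Take $\delta_l$ so small that $\delta_lL_l^2$ is much less than the radius of $O_l$; one more smallness condition is imposed below. Then take $\varepsilon_l\le\delta_l$ so small that, on the ball of radius $l$, the $\mathcal C^l$ norm of $\Phi_l$ is at most $2^{-l-4}$ and at most $2^{-l}\varepsilon_it^{(i)}$ for each $i<l$. Finally choose $O_{l+1}$ inside the ball of center $\xi_l$ and radius $\delta_l$.

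The function $\Phi$ is smooth, convex and nonnegative. Let $\chi\not\equiv0$ be smooth, convex and nondecreasing, with $\chi=0$ on $[0,1]$. With the Euclidean norm, set
$$\Omega=\{\Phi(s,x)+\chi(\|(\zeta,w,z)\|^2)<\operatorname{Re}\zeta\}.$$
This is a smoothly bounded convex domain. (The normalization $0\in\Omega$ plays no role here.) Extend $\alpha_l$ to a complex affine function, and put
$$\mathcal A_l(\zeta,w,z)=\Big(\alpha_l\big(\xi_l+\delta_l(w,z)\big)+\varepsilon_l\zeta,\ \ \xi_l+\delta_l(w,z)\Big),\qquad S_l=\mathcal A_l(A_l),\qquad S=\bigcup_lS_l.$$
Since $\Phi\ge\alpha_l+\Phi_l$, we have $\mathcal A_l^{-1}\Omega\subset\mathcal D_l$. If $O_2$ is small, the whole construction takes place where $\chi=0$. Then, over $\Gamma_{L_l}$ and up to height $2$, the domain $\mathcal A_l^{-1}\Omega$ is given by $\operatorname{Re}\zeta>\tilde\varphi$, with $\tilde\varphi$ as in Lemma 6.2.

*The sequence $S$ is not interpolating.* A point $a\in S_l$ of level $j$ has $d(a)\gtrsim\varepsilon_lt_j$. By Lemma 6.1 and (6.3),
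$$\sum_{a\in S_l}m_a\lesssim\varepsilon_l\delta_l^{2k+2}.$$
Suppose $S$ is $H^q$ interpolating, with $q>2+2/k$. Then there is $f$ equal to $(-1)^\mu$ on $S_l$, with $\|f\|_q^q\lesssim\varepsilon_l\delta_l^{2k+2}$. By the nontangential maximal theorem, $f\circ\mathcal A_l$ satisfies the hypotheses of Lemma 6.2 with $\mathcal N\lesssim1$. Hence
$$\Lambda_l^{\,l(k-2(k+1)/q)-2k-3}\lesssim1.$$
This fails for large $l$, because $k-2(k+1)/q>0$.

*The sequence $S$ is dual bounded.* Let $\xi_\infty=\lim\xi_l$ and $y=(\Phi(\xi_\infty),\xi_\infty)\in\partial\Omega$. The set $S_l$ lies within $C\delta_l$ of $y$. Let $\ell$ be the complex affine function with $\ell(y)=0$ whose real part on $\Omega$ is the distance to the tangent plane at $y$. Then $|\ell|\lesssim\delta_l$ on $S_l$, and $|\ell|\ge d\gtrsim\varepsilon_it^{(i)}$ on $S_i$. So we can require $\delta_l$ to be so small that
$$\frac{|\ell(b)|}{|\ell(a)|}\le\frac{2^{-l}}{12(\#A_2+\dots+\#A_l)}\qquad(b\in S_l,\ a\in S_i,\ i<l).$$

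The function $H_a=4|\ell(a)|\,\ell/(\ell+|\ell(a)|)^2$ satisfies
$$|H_a|\le2,\qquad|H_a(a)|\ge1,\qquad|H_a|\le4\min\big(|\ell/\ell(a)|,\,|\ell(a)/\ell|\big).$$
For $a\in S_l$, let $f_a$ be the product of $H_a/H_a(a)$ and the dual function for $S_l$ given by Lemma 6.1. Then
$$\|f_a\|_\infty\le6,\qquad f_a(a)=1,\qquad\sum_{b\in S,\ b\ne a}|f_a(b)|\le1/2.$$
So the matrix $(f_a(b))$ has an inverse $(c_{ab})$ with $\sum_b|c_{ab}|\le2$. The functions $\rho_a=\sum_bc_{ab}f_b$ show that $S$ is dual bounded in $H^\infty$. By Lemma 2.2 it is dual bounded in every $H^p$. ■

## 7. Plurisubharmonic weights.

Let $\Omega$ be of arbitrary type and let $S$ be dual bounded in $H^\infty$. Fix a finite set $A\subset S$. Put $r'=r+\varepsilon(1+|z|^2)$ and $\Omega'=\{r'<0\}$, with $\varepsilon$ so small that $-r'\simeq d(a)$ on each set $a+cP_a$, $a\in A$. The domain $\Omega'$ is strictly convex and relatively compact in $\Omega$.

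**Proposition 7.1.** *Let $\varphi$ be smooth and plurisubharmonic near $\overline{\Omega'}$. For any data $\lambda$ on $A$ there is $f$, holomorphic near $\overline{\Omega'}$, with $f=\lambda$ on $A$ and*
$$\int_{\partial\Omega'}|f|^2e^{-\varphi}d\sigma\lesssim\sum_{a\in A}m_a|\lambda_a|^2e^{-\varphi(a)}.$$
*The constant does not depend on $A$, $\varepsilon$ or $\varphi$.*

*Proof.* Given numbers $\gamma_a$, let $F$ represent the functional $f\mapsto\sum\bar\gamma_af(a)$ on the Hardy space of $\Omega'$ with measure $e^{-\varphi}d\sigma$. The function $F$ is smooth up to the boundary, since the Szegő projection for a smooth positive density preserves smoothness on a strictly pseudoconvex boundary [7]. By duality, and by density of dilates, it suffices to prove
$$\sum_a|\gamma_a|^2e^{\varphi(a)}/m_a\lesssim\int_{\partial\Omega'}|F|^2e^{-\varphi}d\sigma.\tag{7.1}$$

*The weight.* Take $\psi$ and $k$ from Lemma 4.3. For small $\eta>0$ put
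$$\Theta=\Big(\eta^{2k}+\sum_{b\in A}|\rho_bw_b|^{2k}\Big)^{1/k},\qquad\Phi=\varphi+\psi+(n+2)\log\Theta.$$
The function $\log\Theta$ is plurisubharmonic. We have $\Phi\le\varphi+C$ everywhere, and $\Phi\ge\varphi-C$ where $c/2\le|z-a|_a\le c$ for some $a\in A$.

Let $\chi_\eta$ be a standard radial mollifier supported in $\{|z|<\eta\}$, and put $g=e^\Phi\sum\gamma_a\chi_\eta(\cdot-a)$. On the support of $g$, $\Theta$ is of order $\eta^2$ and $|\nabla\Phi|=O(1/\eta)$. Hence
$$\int|\bar\partial g|^2e^{-\Phi}dV=O(\eta^2).\tag{7.2}$$
The constants in $O(\cdot)$ may depend on everything except $\eta$.

*A closed form.* For a smooth $(0,1)$ form $\alpha$ on $\overline{\Omega'}$ put
$$\vartheta\alpha=-e^\Phi\sum_j\partial_j(e^{-\Phi}\alpha_j),\qquad\alpha_\nu=\sum_j\alpha_j\,\partial_jr'/|\nabla r'|\quad\text{on }\partial\Omega'.$$
For smooth $u$, integration by parts gives
$$\int_{\Omega'}\langle\bar\partial u,\alpha\rangle e^{-\Phi}dV=\int_{\Omega'}u\,\overline{\vartheta\alpha}\,e^{-\Phi}dV+\int_{\partial\Omega'}u\,\overline{\alpha_\nu}\,e^{-\Phi}d\sigma.\tag{7.3}$$
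Choose a smooth $v$ such that $\alpha^0=\bar\partial(r'v)$ has $\alpha^0_\nu=-Fe^{\Phi-\varphi}$. By (7.3), $g-\vartheta\alpha^0$ is orthogonal to the holomorphic functions in $L^2(e^{-\Phi})$.

Let $\mathbf N$ be the $\bar\partial$-Neumann operator for this weight. By Kohn's theorem [13], the form $\alpha^1=\mathbf N\bar\partial(g-\vartheta\alpha^0)$ is smooth up to the boundary. It is $\bar\partial$-closed, with $\alpha^1_\nu=0$ and $\vartheta\alpha^1=g-\vartheta\alpha^0$. So $\alpha=\alpha^0+\alpha^1$ satisfies
$$\bar\partial\alpha=0,\qquad\vartheta\alpha=g,\qquad\alpha_\nu=-Fe^{\Phi-\varphi}.$$

*The global estimate.* As in [5] we use the following identity for closed forms, in which $\alpha$ is also viewed as the vector $(\alpha_j)$:
$$e^\Phi\sum_{i,j}\partial_i\bar\partial_j(\alpha_i\bar\alpha_je^{-\Phi})=\mathcal L\Phi(z;\alpha)+|\vartheta\alpha|^2+\sum_{i,j}|\bar\partial_j\alpha_i|^2-2\operatorname{Re}\langle\bar\partial\vartheta\alpha,\alpha\rangle.$$
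Multiply by $-r'e^{-\Phi}$ and integrate by parts twice. Since $r'$ is plurisubharmonic, we get
$$I:=\int_{\Omega'}(-r')\mathcal L\Phi(z;\alpha)e^{-\Phi}dV\le\int_{\partial\Omega'}|\alpha_\nu|^2e^{-\Phi}|\nabla r'|\,d\sigma+2\int_{\Omega'}|r'||\bar\partial g||\alpha|e^{-\Phi}dV.$$
On the support of $g$ we have $\mathcal L\Phi(z;\alpha)\gtrsim|\alpha|^2$. By (7.2) the last term is at most $I/2+O(\eta^2)$. Therefore
$$I\lesssim\int_{\partial\Omega'}|F|^2e^{-\varphi}d\sigma+O(\eta^2).\tag{7.4}$$

*The local estimate.* Apply the Ohsawa–Takegoshi theorem [21] for a single point, in the coordinates of Lemma 2.1. It gives $f_a$ holomorphic on $a+cP_a$, with
$$f_a(a)=1,\qquad\int_{a+cP_a}|f_a|^2e^{-\varphi}dV\lesssim|P_a|e^{-\varphi(a)}.$$
Let $\theta_a$ be a real cutoff function supported in $a+cP_a$, equal to $1$ on $a+\frac c2P_a$, with $|\partial\theta_a(v)|\lesssim|v|_a$. For $u=\theta_af_a$ the right side of (7.3) equals $\bar\gamma_a$. On the support of $\bar\partial u$ we have $e^{-\Phi}\lesssim e^{-\varphi}$. The Cauchy–Schwarz inequality gives
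$$\frac{|\gamma_a|^2e^{\varphi(a)}}{m_a}\lesssim d(a)\int_{a+cP_a}|\alpha|_a^2\,e^{-\Phi}dV.$$
By Lemma 4.3 the sum of the right sides is $\lesssim I$. Use (7.4) and let $\eta\to0$ to obtain (7.1). ■

*Proof of Theorem 1.3 (i).* We use the device of Berndtsson and Păun [6]. Let $0<q\le2$ and $\sum_Am_a|\lambda_a|^q\le1$. Let $Y$ be the infimum of $\int_{\partial\Omega'}|f|^qd\sigma$ over the functions $f$ holomorphic near $\overline{\Omega'}$ with $f=\lambda$ on $A$.

For such an $f$ and $s>0$, apply Proposition 7.1 with $\varphi=(1-q/2)\log(|f|^2+s)$. We get another interpolant $f_1$ with $\int_{\partial\Omega'}|f_1|^2e^{-\varphi}d\sigma\lesssim1$. By Hölder's inequality,
$$Y\le\int_{\partial\Omega'}|f_1|^qd\sigma\lesssim\Big(\int_{\partial\Omega'}(|f|^2+s)^{q/2}d\sigma\Big)^{1-q/2}.$$
Letting $s\to0$ and minimizing over $f$, we find $Y\lesssim Y^{1-q/2}$. So $Y\lesssim1$.

The Poisson kernels of the domains $\Omega'$ with pole at $0$ are uniformly bounded. So we have interpolants $f$ for which $|f|^q$ has a harmonic majorant on $\Omega'$ that is uniformly bounded at $0$. Let $\varepsilon\to0$, and then let $A$ exhaust $S$. The theorems of Harnack and Montel give an interpolant in $H^q(\Omega)$. ■

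## References

1. E. Amar, *Almost strictly pseudo-convex domains. Examples and Application*, arXiv:0906.1956.
2. E. Amar, *On linear extension for interpolating sequences*, Studia Math. 186 (2008).
3. E. Amar, *A Carleson type condition for interpolating sequences in the Hardy spaces of the ball of $\mathbb C^n$*, arXiv:math/0702760.
4. E. Amar, *On the linear extension property for interpolating sequences*, arXiv:1912.01989.
5. B. Berndtsson, *The extension theorem of Ohsawa–Takegoshi and the theorem of Donnelly–Fefferman*, Ann. Inst. Fourier 46 (1996).
6. B. Berndtsson, M. Păun, *Bergman kernels and subadjunction*, arXiv:1002.4145.
7. L. Boutet de Monvel, J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque 34–35 (1976).
8. J. Bruna, P. Charpentier, Y. Dupain, *Zero varieties for the Nevanlinna class in convex domains of finite type in $\mathbb C^n$*, Ann. of Math. 147 (1998).
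9. L. Carleson, *An interpolation problem for bounded analytic functions*, Amer. J. Math. 80 (1958).
10. P. Charpentier, Y. Dupain, M. Mounkaila, *Estimates for solutions of the $\bar\partial$-equation and application to the characterization of the zero varieties of the functions of the Nevanlinna class for lineally convex domains of finite type*, arXiv:1102.1333.
11. R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).
12. R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).
13. G. Folland, J. J. Kohn, *The Neumann problem for the Cauchy–Riemann complex*, Princeton, 1972.
14. S. Grellier, M. Peloso, *Decomposition theorems for Hardy spaces on convex domains of finite type*, Illinois J. Math. 46 (2002).
15. H. Hedenmalm, B. Korenblum, K. Zhu, *Theory of Bergman spaces*, Springer, 2000.
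16. P. Jones, *$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane*, Acta Math. 150 (1983).
17. N. Kalton, M. Mitrea, *Stability results on interpolation scales of quasi-Banach spaces and applications*, Trans. Amer. Math. Soc. 350 (1998).
18. R. Macías, C. Segovia, *Lipschitz functions on spaces of homogeneous type*, Adv. Math. 33 (1979).
19. J. McNeal, *Estimates on the Bergman kernels of convex domains*, Adv. Math. 109 (1994).
20. J. McNeal, E. M. Stein, *The Szegő projection on convex domains*, Math. Z. 224 (1997).
21. T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).
22. A. Schuster, K. Seip, *A Carleson-type condition for interpolation in Bergman spaces*, J. Reine Angew. Math. 497 (1998).
23. H. Shapiro, A. Shields, *On some interpolation problems for analytic functions*, Amer. J. Math. 83 (1961).
24. E. M. Stein, *Boundary behavior of holomorphic functions of several complex variables*, Princeton, 1972.
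25. P. Thomas, *Hardy space interpolation in the unit ball*, Indag. Math. 49 (1987).
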